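\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib,setspace}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\setlist{noitemsep}

\begin{document}

\title{When Commitment Has No Value\\in Finite Action Evidence Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\onehalfspacing

\begin{abstract}
A receiver who acts on selectively disclosed evidence sometimes does as well in equilibrium as he could by committing to a mechanism. Several sufficient conditions for this are known. We characterize the preferences under which it holds in every finite evidence game. With one sender whose payoff may depend on the state, there are exactly three classes: aligned preferences, opposed preferences, and a one-dimensional class defined by a relative concavity condition. Outside them, commitment is strictly valuable in a game with at most three types. With any number of senders who have independent information and state-independent payoffs, commitment is always worthless if and only if no mechanism benefits from unverifiable information. Equivalently, the state can be offset by placing weights on the senders' payoffs. The results extend the theorems of \citet{sher} and \citet{bdl19}, and give converses to these and to the theorem of \citet{hkp17}.

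\medskip\noindent{\scshape JEL Codes:} C72, D82, D83
\end{abstract}

\section{Introduction}

Regulators, courts and employers act on documents supplied by parties with a stake in the decision. A drug company chooses which studies to submit, knowing how they are likely to be read. The decision maker may be bound by a rule announced in advance, or he may be free to do what seems best once the file is complete. One would expect the rule to do better. A central finding about evidence games is that often it does not: the receiver's optimal mechanism is an equilibrium outcome of the game in which he cannot commit.

This finding has been established under several sufficient conditions. \citet{gr04,gr06} prove it for two actions. \citet{sher} allows more actions if the sender's payoff is state independent and the receiver's payoff is a concave function of it. \citet{hkp17} (henceforth HKP) weaken concavity to single-peakedness when mechanisms are deterministic. \citet{jiang} obtains the counterpart of their result for finitely many actions and two states, and shows that a stochastic mechanism may do strictly better. \citet{bdl19} (henceforth BDL) allow many senders if the receiver's payoff is additively separable in a particular way.

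These results leave open how far the phenomenon extends. We ask for exactly which preferences commitment is worthless, whatever the senders know and whatever they can prove. We work in the finite model of \citet{jiang}, with arbitrarily many states and no restriction on the shape of the receiver's payoff.

Theorem \ref{one} gives the answer for one sender whose payoff depends arbitrarily on the action and the state. Two classes are to be expected: the players may agree, or their game may be zero-sum. There is just one other class. In it, the actions that the receiver might choose lie on a line, his payoff is single-peaked along it, the sender's payoff is monotone along it, and his payoff is concave relative to hers where they disagree. One-dimensionality is thus a conclusion of the theorem. The class is nevertheless larger than Sher's, since it allows the sender's attitude toward risk, and even the direction of her preference, to depend on the state.

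The classification comes from showing that disagreement spreads. Say that an action tempts a sender type if she prefers it to what the receiver would do if he knew her type. If commitment is worthless in all two-type games, temptation passes from an action to its neighbors and from a belief to nearby beliefs. The tempting action and the receiver's preferred action then behave like two tokens sliding on a graph. Unless the graph is a path, the tokens can reach every position, so that there is either no conflict or total conflict.

Theorem \ref{many} gives the answer for any number of senders with independent information and state-independent payoffs, provided each sender's information can affect her own payoff. Commitment is worthless in all games if and only if a committed receiver never gains from information that cannot be verified. This is in turn equivalent to a condition on payoffs that contains the conditions of Sher and BDL as special cases. Whenever commitment is always worthless, randomization is worthless too, and the optimum is reached in dominant strategies. BDL derive these three properties from separability. Here the last two follow from the first.

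We know of no earlier necessary and sufficient condition of this kind. HKP, \citet{silva} and \citet{hancart} show by example that particular assumptions cannot be dropped. \citet{bdl23} and \citet{hancart} give general sufficient conditions in terms of the players' behavior at or near an optimal mechanism. For a binary decision between two opposed agents without evidence, \citet{knpw} relate the value of unverifiable information to a failure of additive separability. Our sufficiency proofs build on the duality arguments of Glazer and Rubinstein and of Sher, on the perturbation of HKP, and on BDL's idea of solving a separate auxiliary game for each sender.

Section \ref{ex} gives an example, Section \ref{model} the model, and Section \ref{results} the results. Section \ref{concl} concludes, and the Appendix contains all proofs.

\section{A Simple Example}\label{ex}

A regulator (the receiver) can reject a drug ($a=0$), approve it for restricted use ($a=1$), or approve it fully ($a=2$). The drug is good ($G$) or bad ($B$). The payoffs of the regulator and the firm (the sender) are as follows, where $s_G,s_B\in(0,1)$.
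\[
\begin{array}{c|ccc}
\text{Regulator}&0&1&2\\\hline G&0&2&3\\ B&0&-1&-3
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\text{Firm}&0&1&2\\\hline G&0&s_G&1\\ B&0&s_B&1
\end{array}
\]
The regulator rejects if the probability $p$ of $G$ is below $\frac13$, approves fully if it is above $\frac23$, and restricts in between. Let $\ell$ be the lottery that approves fully with probability $s_B$ and rejects otherwise. A firm that knows its drug is bad is indifferent between $\ell$ and restricted use.

\subsection{A bribe}

With probability $\frac14$ the firm holds a study proving that the drug is bad. Otherwise it holds nothing and $p=\frac12$. Silence leads to a belief between $\frac38$ and $\frac12$, so in equilibrium the study is concealed and use is restricted. A committed regulator can obtain the study by promising $\ell$ in return. His payoff against that type changes from $-1$ to $-3s_B$, so he gains if $s_B<\frac13$.

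\subsection{A threat}

Now the drug is equally likely to be good or bad, and the firm holds the study exactly when it is bad. Again the study is concealed and use is restricted. A committed regulator can answer the study with restricted use and silence with $\ell$. The firm is then willing to disclose, and the regulator's payoff from a good drug changes from $2$ to $3s_B$. He gains if $s_B>\frac23$.

\subsection{Discussion}

Other evidence structures offer other opportunities. Theorem \ref{one} accounts for all of them: commitment is worthless in every evidence game with these payoffs if and only if
\[
\tfrac13\le s_B\le\tfrac23\qquad\text{and}\qquad s_B+2s_G\le2 .
\]
Sher's theorem covers only the part of this region where $s_G=s_B$.\footnote{Put $s(p)=ps_G+(1-p)s_B$. Inequality (\ref{rc}) below becomes $s(p)(6p'-3)\le 3p'-1$, where $p$ and $p'$ are the probabilities of $G$ under $q$ and $\theta$. The instances with $p'\ge\frac13$ amount to $s(p)\le\frac23$ for all $p<\frac23$. The instances with $p'=p<\frac13$ amount to $s_B\ge\frac13$.}

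\section{The Evidence Game}\label{model}

There are $n\ge1$ senders (she) and a receiver (he). The state is $\omega=(\omega_1,\dots,\omega_n)$, where $\omega_i$ lies in a finite set $\Omega_i$. The receiver chooses from a finite set $A$. We drop the index $i$ when $n=1$.

\subsection{Evidence and disclosure}

Sender $i$ privately observes a type $e_i$ in a finite set $E_i$. The pairs $(e_i,\omega_i)$ are independent across senders. The set $E_i$ carries a preorder $\precsim$, and type $e$ can disclose any $m\precsim e$. The preorder and the distribution of $(e_i,\omega_i)$ form her \emph{evidence structure}.

We describe a type $e\in E_i$ by the vector $q_e(\omega_i)=\Pr(e,\omega_i)$, assumed nonzero. Any nonzero vector in $\R_+^{\Omega_i}$ is called a \emph{belief}. Beliefs are not normalized, so pooling types means adding their beliefs. Any finite list of beliefs can serve as the types of a sender after a common rescaling, which we suppress.

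\subsection{Payoffs}

The receiver's payoff is $v(a,\omega)$ and sender $i$'s is $u_i(a,\omega_i)$. These functions form the \emph{environment}. An \emph{evidence game} is an environment together with an evidence structure for each sender.

For a lottery $x\in\Delta(A)$ and a profile of beliefs $q$, let $v_q(x)=\sum_\omega v(x,\omega)\prod_iq_i(\omega_i)$. With one sender, define $u_q(x)$ in the same way. Let $v^*(q)=\max_av_q(a)$, and let $\phi(q)$ be the set of maximizers, which we call \emph{optimal} at $q$. We assume throughout that no two actions give the receiver the same payoff in every state. An action is \emph{essential} if it is uniquely optimal at some profile of beliefs, and $A^*$ is the set of essential actions. Inessential actions are allowed, since a mechanism may have a use for them.

\subsection{Equilibria and mechanisms}

Without commitment, the senders disclose simultaneously, each possibly adding a cheap talk message from a finite set, and then the receiver acts.

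A \emph{mechanism} is a map from $\prod_iE_i$ to $\Delta(A)$ under which no type $e$ gains in expectation by reporting some $m\precsim e$ when the others report truthfully. By the revelation principle for evidence \citep{bw}, this covers all that the receiver can achieve by committing. His highest expected payoff from a mechanism is the \emph{commitment value}. By transitivity, every equilibrium outcome is a mechanism.

We say that \emph{commitment is worthless} in a game if some Bayes Nash equilibrium, with some set of cheap talk messages, attains the commitment value. This permissive definition strengthens the necessity results. The sufficiency results deliver more than it asks. Their equilibria use no cheap talk, and after every disclosure $m$, on or off the path, the receiver responds optimally to a mixture of the beliefs of types who can disclose $m$.

\section{The Value of Commitment}\label{results}

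\subsection{One sender}

Let $n=1$. We define three classes of environments.

The environment is \emph{aligned} if, at every belief $q$, every optimal essential action maximizes $u_q$ over $A^*$.

It is \emph{opposed} if there are $\kappa>0$ and $c\in\R^\Omega$ such that $\hat u(a,\omega)=c(\omega)-\kappa u(a,\omega)$ equals $v(a,\omega)$ for all $a\in A^*$ and all $\omega$, and every action $z$ satisfies
\begin{equation}\label{opp}
v(z,\cdot)\le\hat u(z,\cdot),\qquad \hat u_\beta(z)\le v^*(\beta)\ \text{ whenever two essential actions are optimal at }\beta .
\end{equation}
When all actions are essential, this says only that the game is zero-sum up to a choice of units. Condition (\ref{opp}) rules out the use of inessential actions as bribes or threats.

It is \emph{ordered} if the essential actions can be labeled $a_1,\dots,a_K$ so that the following hold.
\begin{description}
\item[(Single-peakedness)] At every belief $q$, $v_q(a_k)$ is weakly increasing and then weakly decreasing in $k$.
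\item[(Monotonicity)] At every belief $q$, $u_q(a_k)$ is weakly monotone in $k$. The direction may depend on $q$.
\item[(Relative concavity)] Let $a,b$ be consecutive actions, in either order, and let $q$ be a belief with $u_q(a)>u_q(b)$ and $v_q(a)<v_q(b)$. If $\theta=q$, or if $\theta$ is a belief with $v_\theta(a)>v_\theta(b)$, then
\begin{equation}\label{rc}
v_\theta(z)-v_\theta(b)\le\frac{v_\theta(a)-v_\theta(b)}{u_q(a)-u_q(b)}\,\bigl[u_q(z)-u_q(b)\bigr]\quad\text{for all }z\in A .
\end{equation}
\end{description}
Inequality (\ref{rc}) says that, when actions are plotted in the $(u_q,v_\theta)$ plane, the segment joining $a$ and $b$ lies on the upper concave envelope. For $\theta=q$, it says that no bribe is cheaper than a lottery over $a$ and $b$. For the other $\theta$, it says that no threat is cheaper.

\begin{thm}\label{one}
Let $n=1$, and suppose that no two actions give the sender the same payoff in every state. The following are equivalent.
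\begin{enumerate}[label=(\roman*)]
\item Commitment is worthless in every evidence game.
\item Commitment is worthless in every evidence game with at most three types, linearly ordered by $\precsim$.
\item The environment is aligned, opposed, or ordered.
\end{enumerate}
\end{thm}

Two-type games yield all the restrictions except part of monotonicity. The third type accounts for one more use of commitment. A type who is held to a poor action, so that others will not imitate her, may prefer an even poorer action intended for someone else. A committed receiver can keep her away from it with a lottery that he would not carry out in equilibrium.

\subsection{State-independent payoffs and deterministic mechanisms}

In the usual setting, where the sender simply wants a higher action, the known sufficient conditions turn out to be exact.

\begin{pro}\label{conv}
Let $n=1$. Suppose that all actions $a_1,\dots,a_K$ are essential, $K\ge2$, and the sender's payoff is state independent with $u(a_1)<\dots<u(a_K)$.
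\begin{enumerate}[label=(\alph*)]
\item Commitment is worthless in every evidence game if and only if $v(\cdot,\omega)$ is a concave function of $u$ in every state $\omega$.
\item Every evidence game has an equilibrium that is at least as good for the receiver as every deterministic mechanism if and only if single-peakedness holds for this labeling.
\end{enumerate}
\end{pro}

Sufficiency in (a) is Sher's theorem. Sufficiency in (b) is the finite action counterpart of HKP's theorem, obtained for two states by \citet{jiang}. The converses are the new part.

\subsection{Many senders}

Now let $n$ be arbitrary and let each $u_i$ depend only on the action. We assume that each sender's information can affect her own payoff.
\begin{description}
\item[(Stakes)] For each $i$ there are beliefs $q_i,q_i',q_{-i}$ such that the optimal actions at $(q_i,q_{-i})$ and $(q_i',q_{-i})$ are unique and give sender $i$ different payoffs.
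\end{description}
Some such assumption is needed, since an indifferent sender will reveal anything.

Suppose that each $\precsim$ is an equivalence relation. Then a sender's equivalence class is hard information, while her type within the class cannot be verified. We say that \emph{soft information is worthless} if, in every such game, some optimal mechanism depends only on the classes.

We say that \emph{the state can be offset} if there are sets $\Lambda_i\subset\R^{\Omega_i}$ with two properties.
\begin{description}
\item[(Balance)] For every full-support belief $q_i$, some $\lambda_i\in\Lambda_i$ has $q_i\cdot\lambda_i=0$.
\item[(Uniformity)] For every $\lambda\in\prod_i\Lambda_i$, a single action maximizes
\begin{equation}\label{virt}
v(a,\omega)+\sum_i\lambda_i(\omega_i)u_i(a)
\end{equation}
in all states $\omega$.
\end{description}
In words, welfare weights of mean zero can remove the receiver's reason to learn the state. The weight on a sender may depend only on her own component.

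\begin{thm}\label{many}
Suppose that the senders' payoffs are state independent and (Stakes) holds. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Commitment is worthless in every evidence game.
\item Soft information is worthless.
\item The state can be offset.
\end{enumerate}
Under (iii), every game has an equilibrium attaining the commitment value in which the action is a deterministic function of the types. Each sender's strategy depends only on her own evidence structure and is optimal whatever the others disclose. This conclusion does not require (Stakes), and it remains true if sender $i$'s payoff is $\xi_i(\omega_i)u_i(a)$ for an arbitrary function $\xi_i$.
\end{thm}

BDL assume that $v(a,\omega)=v_0(a)+\sum_iv_i(\omega_i)u_i(a)$. Then $\Lambda_i=\{t-v_i(\cdot):t\in\R\}$ offsets the state, and the last sentence of the theorem covers their simple type dependence. Under Sher's condition, the weights are the negatives of the receiver's supergradients with respect to $u$.

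The theorem also covers environments that meet neither condition. Suppose that a firm can hire an outsider, retain an incumbent, or promote the incumbent. These actions give the incumbent $(0,1,2)$ and the outsider $(1,0,0)$. The outsider's quality is $\omega_2\in\{0,1\}$. The firm gets $(\omega_2,0,-2)$ if the incumbent is weak and $(\omega_2,4,5)$ if she is strong. The state is offset by $\Lambda_2=\{t-\omega_2:t\in[0,1]\}$ and the polygonal line $\Lambda_1$ through $(0,-4)$, $(1,-3)$, $(2,-1)$ and $(2,0)$, where the first coordinate refers to the weak incumbent.

In many allocation problems, on the other hand, separability cannot be relaxed.

\begin{pro}\label{sep}
Under the assumptions of Theorem \ref{many}, suppose that all actions are optimal at some profile of full-support beliefs. This is automatic if $|A|=2$. Then commitment is worthless in every evidence game if and only if $v(a,\omega)=c(\omega)+\sum_iv_i(\omega_i)u_i(a)$ for some functions $c,v_1,\dots,v_n$.
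\end{pro}

\section{Conclusion}\label{concl}

With one sender, a receiver can always do without commitment only if the players agree, are opposed, or disagree along a single dimension with suitable curvature. With many senders whose motives are known, he can always do without it exactly when only hard information is of use to him.

Both characterizations concern all evidence structures at once. For a particular structure, or for a sender known to be perfectly informed, commitment can be worthless under other preferences. We have not characterized environments with correlated senders, with infinitely many actions, or with several senders whose payoffs depend arbitrarily on the state.

\appendix
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\section{Proofs}

\subsection{Preliminaries}

Until Section \ref{pmany} there is one sender. Let $Q=\R_+^\Omega$. The \emph{cell} of $a\in A^*$ is $C_a=\{q\in Q:a\in\phi(q)\}$. The optimal action is unique outside finitely many hyperplanes. Hence the cells are full-dimensional polyhedral cones that cover $Q$, and $\phi=\{a\}$ on $\inte C_a$. No three of the vectors $v(a,\cdot)$, $a\in A^*$, are collinear, since the middle one could not be uniquely optimal.

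Two essential actions are \emph{adjacent} if their cells meet in dimension $|\Omega|-1$. This defines a graph $\Gamma$ on $A^*$. We use three facts.

\begin{enumerate}[label=(F\arabic*),itemsep=4pt]
\item If $a,b$ are adjacent, then a dense subset of $C_a\cap C_b$ consists of \emph{regular points}: full-support beliefs at which $a,b$ are the only optimal essential actions. Indeed, the hyperplane $v_q(a)=v_q(b)$ is neither a coordinate hyperplane nor the hyperplane on which $a$ ties with a third essential action. Near a regular point, this hyperplane divides $Q$ into $C_a$ and $C_b$.

\item $C_a=\{q\in Q:v_q(a)\ge v_q(b)\text{ for all }b\text{ adjacent to }a\}$, because each facet of $C_a$ not in the boundary of $Q$ is covered by other cells. So an essential action that is not optimal has a strictly better neighbor, and $\Gamma$ is connected. Also, if $a$ and another essential action are optimal at $q$, then a neighbor of $a$ is optimal at $q$; otherwise all beliefs near $q$ would lie in $C_a$.

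\item A labeling satisfies single-peakedness if and only if $\Gamma$ is the path $a_1,\dots,a_K$. In that case, consecutive actions that tie at a belief are both optimal there. To see this, note that under single-peakedness (F1) allows only consecutive actions to be adjacent. Conversely, if $\Gamma$ is the path and $q\in\inte C_{a_j}$, then (F2) forces $v_q(a_k)$ to rise up to $k=j$ and fall afterwards, and continuity does the rest. Finally, two tied consecutive actions that were not optimal would each have a strictly better outer neighbor.
\end{enumerate}

Define
\[
W_q(t)=\max\{v_q(z):z\in\Delta(A),\ u_q(z)\ge t\},\qquad w_q(x)=W_q(u_q(x)).
\]
The function $W_q$ is concave and weakly decreasing, and $v_q\le w_q\le v^*(q)$. Every mechanism $(x_e)$ satisfies
\begin{equation}\label{icb}
v_{q_e}(x_e)\le w_{q_e}(x_m)\quad\text{whenever }m\precsim e .
\end{equation}
Say that $a$ \emph{tempts} $q$ if $w_q(a)<v^*(q)$, or equivalently if $u_q(a)>u_q(z)$ for all $z\in\phi(q)$.

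\subsection{Proof of Theorem \ref{one}: necessity}\label{nec}

Clearly (i) implies (ii). Assume (ii) throughout this section. A \emph{message} is a disclosure together with its cheap talk.

\begin{lmm}\label{tie}
In an equilibrium that attains the commitment value, all messages used by a type $e$ induce lotteries with the same value of $v_{q_e}$.
\end{lmm}

\begin{proof}
Give each type the lottery that is best for the receiver among those induced by her equilibrium messages. Each type keeps her equilibrium payoff, and by transitivity she can claim only lotteries that she could already induce. So this is a mechanism. If the lemma failed, it would be strictly better than the equilibrium.
\end{proof}

\begin{lmm}\label{pool}
If $a\in A^*$ tempts $q$, then for all $\theta\in C_a$, $\alpha>0$ and $x\in\Delta(A)$,
\begin{equation}\label{P}
v_\theta(x)+\alpha w_q(x)\le v^*(\theta+\alpha q).
\end{equation}
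\end{lmm}

\begin{proof}
By continuity we may take $\theta\in\inte C_a$. Consider the game with two types $\theta\prec\alpha q$. Its commitment value is the maximum over $x$ of the left side of (\ref{P}). Take an equilibrium attaining it. If no message were used by both types, the lower type would get $a$ and the higher type a lottery over $\phi(q)$, so the higher type would deviate. Hence some message is shared. If it induces $y$, then by Lemma \ref{tie} the receiver's payoff is $v_\theta(y)+\alpha v_q(y)\le v^*(\theta+\alpha q)$.
\end{proof}

\begin{lmm}\label{edge}
Suppose that $a\in A^*$ tempts $q$ and $b$ is adjacent to $a$.
\begin{enumerate}[label=(\alph*)]
\item $w_q(a)=v_q(a)$.
\item Either $b$ tempts $q$ or $b\in\phi(q)$.
\item Suppose that $v_q(b)>v_q(a)$. Then $u_q(b)<u_q(a)$. With
\[
r=\frac{v_q(b)-v_q(a)}{u_q(a)-u_q(b)},
\]
both $a$ and $b$ maximize $v_q+ru_q$ over $A$. They also maximize $v_\theta-\alpha ru_q$ whenever $\alpha>0$, $\theta$ lies in the cell of an action that tempts $q$, and $a,b\in\phi(\theta+\alpha q)$.
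\end{enumerate}
\end{lmm}

\begin{proof}
For (a), use (\ref{P}) with $\theta\in\inte C_a$, $x=a$ and $\alpha$ small.

Let $\beta$ be a regular point of $a$ and $b$. If $v_q(b)\le v_q(a)$, then $a$ is optimal at $\beta+\alpha q$ for small $\alpha$. So (\ref{P}) with $\theta=\beta$ and $x=b$ gives $w_q(b)\le v_q(a)<v^*(q)$, and $b$ tempts $q$.

If $v_q(b)>v_q(a)$, then $\theta=\beta-\alpha q$ lies in $C_a$ for small $\alpha$. Now (\ref{P}) gives $w_q(x)=v_q(x)$ for every lottery $x$ over $\{a,b\}$. This completes (b). It also shows that $u_q(b)<u_q(a)$ and that $W_q$ is affine with slope $-r$ on $[u_q(b),u_q(a)]$. As $W_q$ is concave and $v_q\le w_q$, both $a$ and $b$ maximize $v_q+ru_q$.

For the last claim, let $y=\frac12a+\frac12b$ and $x=(1-\varepsilon)y+\varepsilon z$ with $z\in A$. For small $\varepsilon$ we have $w_q(x)=v_q(y)-r[u_q(x)-u_q(y)]$. The right side of (\ref{P}) is $v_\theta(y)+\alpha v_q(y)$. Hence $v_\theta(z)-\alpha ru_q(z)\le v_\theta(y)-\alpha ru_q(y)$. So $y$ is a maximizer, and therefore so are $a$ and $b$.
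\end{proof}

Let $N$ be the subspace of those $q\in\R^\Omega$ for which $u_q$ is constant on $A^*$.

\begin{lmm}\label{clopen}
For $a\in A^*$, the set of beliefs tempted by $a$ is open and closed in $Q\setminus(C_a\cup N)$.
\end{lmm}

\begin{proof}
It is open because $\phi(q')\subset\phi(q)$ for $q'$ near $q$. Suppose that $a$ tempts $q_j$ and $q_j\to q\notin C_a\cup N$. By (F2), some neighbor $b$ has $v_q(b)>v_q(a)$. Take a regular point $\beta$ of $a,b$ and fix $\alpha>0$ such that $\theta_j=\beta-\alpha q_j\in C_a$ for all large $j$. Lemma \ref{edge}(c) gives numbers $r_j>0$ such that, for all $z\in A$,
\[
v_{q_j}(z)-v_{q_j}(a)\le r_j\bigl[u_{q_j}(a)-u_{q_j}(z)\bigr]\le\bigl[v_{\theta_j}(a)-v_{\theta_j}(z)\bigr]/\alpha .
\]
Since $q\notin N$, some $z$ has $u_q(z)\ne u_q(a)$, so the sequence $r_j$ is bounded. Let $r\ge0$ be a limit point. For $z\in\phi(q)$ we get $0<v_q(z)-v_q(a)\le r[u_q(a)-u_q(z)]$. Thus $a$ tempts $q$.
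\end{proof}

The next lemma is a standard fact about graphs.

\begin{lmm}\label{token}
Place two distinguishable tokens on different vertices of a finite connected graph. A move slides one token along an edge to an unoccupied vertex. If the graph is not a path, every placement can be reached from every other. On a path, every placement with the tokens in the same order can be reached.
\end{lmm}

\begin{proof}
The tokens can be brought to the ends of some edge, and from there to any edge that shares a vertex with it. So they can be brought to any given edge, and it remains to exchange them. If a vertex $y$ has three neighbors $x,z,z'$, use the sequence
\[
(x,y),\ (x,z),\ (y,z),\ (z',z),\ (z',y),\ (z',x),\ (y,x).
\]
Otherwise a graph that is not a path is a cycle. Start at $(x,y)$ and let $z$ be the other neighbor of $y$. Move the first token the long way round to $z$, the second to $x$, and the first to $y$.
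\end{proof}

We now prove (iii). If $|A^*|=1$, the environment is aligned. Otherwise $N$ is a proper subspace. Call a belief \emph{generic} if it is interior to a cell and not in $N$. Generic beliefs are dense in $Q$.

\medskip\noindent\emph{Case 1: $N$ is a hyperplane that meets $\inte Q$.} Let $\xi$ be normal to $N$. Then $u(a,\cdot)-u(b,\cdot)=[g(a)-g(b)]\xi$ on $A^*$ for some injective function $g$. Label $A^*$ in increasing order of $g$, so that monotonicity holds. Suppose that $a_i$ and $a_j$ are adjacent and $i<l<j$. At a generic $q\in C_{a_l}$, exactly one of $a_i,a_j$ tempts $q$ and neither is optimal. This contradicts Lemma \ref{edge}(b). So $\Gamma$ is the path $a_1,\dots,a_K$, and single-peakedness holds. Relative concavity is shown below.

\medskip\noindent\emph{Case 2: $N$ misses $\inte Q$ or has codimension at least two.} Then a connected open subset of $Q$ stays connected when $N$ is removed. Let $a\ne c$ be essential. By Lemma \ref{clopen}, $a$ tempts all generic beliefs in $C_c$ or none of them. Write $a\to c$ in the first case.

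Suppose that $c,c'$ are adjacent and both differ from $a$. The interiors of their cells and a small ball around a regular point form a connected open set that misses $C_a$. So $a\to c$ if and only if $a\to c'$. If instead $a,a'$ are adjacent and both differ from $c$, Lemma \ref{edge}(b) shows that $a\to c$ if and only if $a'\to c$. The relation is therefore invariant under the moves of Lemma \ref{token}. This leaves three possibilities.

\medskip\noindent\emph{Case 2a: the relation is empty.} By continuity, $u_q(a)\le u_q(c)$ for all $a,c\in A^*$ and $q\in C_c$. The environment is aligned.

\medskip\noindent\emph{Case 2b: $a\to c$ for all $a\ne c$.} At a generic $q$, Lemma \ref{edge}(a) gives $v_q=W_q\circ u_q$ on $A^*$. So for distinct $a,b\in A^*$, the linear functions $v_q(a)-v_q(b)$ and $u_q(a)-u_q(b)$ of $q$ have a nonpositive product on $Q$. The first changes sign inside $Q$ and the second is not identically zero, so the second is a negative multiple of the first. Since no three of the vectors $v(a,\cdot)$ are collinear, the multiple is the same for all pairs. Hence there are $\kappa$ and $c$ with $\hat u=v$ on $A^*$, and $r=\kappa$ in Lemma \ref{edge}(c).

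It remains to check (\ref{opp}). Let $a,b$ be adjacent and let $q\in C_b$ be generic. Then $a$ maximizes $v_q+\kappa u_q$, which says that $v_q\le\hat u_q$ on $A$. By continuity, $v\le\hat u$. Next let $\beta$ be a regular point of $a,b$ and let $\alpha\in(0,1)$. Take $q$ so close to $\beta$ that $\theta=\beta-\alpha q\in C_a$. Then $a$ maximizes $v_\theta-\alpha\kappa u_q$, which says that $v_\theta(z)+\alpha\hat u_q(z)\le v^*(\beta)$ for all $z$. Letting $q\to\beta$ and then $\alpha\to1$ gives $\hat u_\beta(z)\le v^*(\beta)$. By (F1) and (F2), this extends to every belief at which two essential actions are optimal. The environment is opposed.

\medskip\noindent\emph{Case 2c: $\Gamma$ is a path $a_1,\dots,a_K$, and $a_j\to a_k$ exactly when $j>k$.} Single-peakedness follows from (F3). Put $d_k(q)=u_q(a_{k+1})-u_q(a_k)$. We show that $d_k\ge0$ at generic beliefs, which gives monotonicity.

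At generic beliefs in $C_{a_j}$ with $j\le k$, Lemma \ref{edge}(c) gives $d_k>0$. On $C_{a_{k+1}}$ we have $d_k\ge0$, because $a_k\not\to a_{k+1}$. As $d_k$ is a nonzero linear function, it is positive on the interior of that cell.

Suppose, then, that $d_k(\theta)<0$ for a generic $\theta\in C_{a_j}$ with $j\ge k+2$. Take generic $\rho\in C_{a_k}$ and $q\in C_{a_{k+1}}$, and consider the game with types $\rho\prec\varepsilon\theta\prec q$. Assign them the lotteries
\[
a_k,\qquad x=(1-\delta)a_k+\delta a_j,\qquad a_{k+1}.
\]
The middle type does not deviate, because $a_k$ does not tempt $\theta$. The top type does not deviate for a fixed small $\delta>0$, because $d_k(q)>0$. So the commitment value is at least $v^*(\rho)+v^*(q)+\varepsilon v_\theta(x)$, where $v_\theta(x)>v_\theta(a_k)$.

Take an equilibrium attaining the commitment value, and let $\varepsilon$ be small. By Lemma \ref{tie}, every message used by the bottom type induces a lottery within $O(\varepsilon)$ of $a_k$. Likewise, every message used by the top type induces one within $O(\varepsilon)$ of $a_{k+1}$. Consider a message used by the middle type. If only she used it, it would induce $a_j$, and the top type would deviate to it. If the top type used it, the middle type would deviate to a message of the bottom type, since $d_k(\theta)<0$. So the bottom type uses it. The equilibrium payoff is therefore at most $v^*(\rho)+v^*(q)+\varepsilon v_\theta(a_k)+O(\varepsilon^2)$, a contradiction.

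\medskip\noindent\emph{Relative concavity in Cases 1 and 2c.} Let $a,b,q$ be as in the condition. By continuity we may take $q$ generic. The edge between $a$ and $b$ splits the path into two sides. The optimal action at $q$ is on the side of $b$, so by monotonicity every action on the side of $a$ tempts $q$. Lemma \ref{edge}(c) gives (\ref{rc}) for $\theta=q$.

If $v_\theta(a)>v_\theta(b)$, then $\theta$ lies in the cell of an action on the side of $a$. Choose $\alpha>0$ so that $a,b$ tie at $\theta+\alpha q$. Both are optimal there by (F3), and $\alpha r$ is the ratio in (\ref{rc}). Lemma \ref{edge}(c) again gives (\ref{rc}). The environment is ordered. \qed

\begin{rmk}
Case 2 uses only that the optimal action is unique at almost every belief and that $N$ is a proper subspace. Suppose that $u$ is state independent and not constant on $A^*$. Then $N$ misses $\inte Q$, and $a\to c$ means $u(a)>u(c)$, so Case 2c applies. Inequality (\ref{rc}) then holds for every $\theta$ at which the two actions do not tie, and by continuity for all $\theta$. Thus, for all $k<K$, $z\in A$ and $\omega$,
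\begin{equation}\label{sh}
v(z,\omega)-v(a_k,\omega)\le\frac{v(a_{k+1},\omega)-v(a_k,\omega)}{u(a_{k+1})-u(a_k)}\,[u(z)-u(a_k)] .
\end{equation}
\end{rmk}

\subsection{An auxiliary game on a line}

Both sufficiency proofs use the following version of the minimax argument for concave payoffs \citep[compare][]{gr06,sher}.

Let $Y$ be a compact interval and $(E,\precsim)$ a finite preordered set. Each $e\in E$ has a continuous concave function $h_e:Y\to\R$ and is labeled \emph{rising}, \emph{falling} or \emph{neutral}. In these three cases, let $\hat h_e(y)$ be the maximum of $h_e$ over $\{y'\ge y\}$, $\{y'\le y\}$ and $Y$, respectively. Each $\hat h_e$ is concave. Put
\[
R=\max_{y\in Y^E}\sum_e\min\Bigl\{h_e(y_e),\ \min_{m\precsim e}\hat h_e(y_m)\Bigr\}.
\]

\begin{lmm}\label{aux}
There are $y\in Y^E$, a disclosure strategy $\sigma$, and probability vectors $\pi(\cdot|m)$ on $\{e:m\precsim e\}$, proportional to $\sigma(m|\cdot)$ whenever $m$ is used, with the following properties.
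\begin{enumerate}[label=(\alph*)]
\item All disclosures $m$ used by $e$ have the same value $y_m$, denoted $\bar y_e$. It is the highest value available to $e$ if she is rising and the lowest if she is falling.
\item Each $y_m$ maximizes $\sum_e\pi(e|m)h_e$.
\item $\sum_eh_e(\bar y_e)\ge R$.
\end{enumerate}
\end{lmm}

\begin{proof}
For each $m\in E$, add a neutral type with function $\varepsilon h_m$ who can disclose only $m$. We prove (a)--(c) for the enlarged set of types, with $R-O(\varepsilon)$ in place of $R$. Every disclosure is then used, and the lemma follows by taking a convergent subsequence as $\varepsilon\to0$.

Let $M(e)$ be the set of disclosures available to $e$. Maximize
\[
\sum_e\min\Bigl\{h_e(y_{\mu(e)}),\ \min_{m\in M(e)}\hat h_e(y_m)\Bigr\}
\]
over $y\in Y^E$ and selections $\mu(e)\in M(e)$. The maximum is at least $R-O(\varepsilon)$.

Given $y$, an optimal $\mu(e)$ has the highest $y_m$ if $e$ is rising, the lowest $y_m$ if $e$ is falling, and the highest $h_e(y_m)$ if $e$ is neutral. With this choice the term for $e$ equals $h_e(y_{\mu(e)})$. To check this for a rising type, let $t$ be the highest available value, so that the inner minimum is $\hat h_e(t)\ge h_e(t)$. Either $\hat h_e(t)=h_e(t)$, or $h_e$ is increasing up to $t$. In both cases no selection gives more than $h_e(t)$. Falling types are symmetric, and neutral types are immediate.

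Fix a maximizer $(y,\mu)$ of this form. By the minimax theorem, there are probability weights $\tau_e$ on $\{*\}\cup M(e)$, carried by the terms that attain the minimum for $e$, such that $y$ maximizes
\begin{equation}\label{saddle}
y'\mapsto\sum_e\Bigl[\tau_e(*)h_e(y'_{\mu(e)})+\sum_{m\in M(e)}\tau_e(m)\hat h_e(y'_m)\Bigr].
\end{equation}
Consider a pair $(e,m)$ with $\tau_e(m)>0$, so that $\hat h_e(y_m)=h_e(y_{\mu(e)})$. Call it \emph{active} if $e$ is rising and $y_m$ is at least the largest maximizer of $h_e$, or if $e$ is falling and $y_m$ is at most the smallest maximizer. For an active pair, $\hat h_e(y_m)=h_e(y_m)$, and strict monotonicity of $h_e$ beyond its maximizers gives $y_m=y_{\mu(e)}$. For any other pair, $\hat h_e$ is constant near $y_m$, and $y_{\mu(e)}$ maximizes $h_e$.

Let $e$ put probability $\tau_e(m)$ on $m$ for each active pair, and all remaining probability on $\mu(e)$. Then (a) and (c) hold.

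For (b), note that (\ref{saddle}) is a sum of concave functions of the separate coordinates. In the function of $y'_m$, delete the terms from inactive pairs. They are locally constant, so $y_m$ remains a local and hence a global maximizer. In the terms from active pairs, replace $\hat h_e$ by $h_e$, which is weakly lower and equal at $y_m$. Finally add the weight that inactive pairs have transferred to $m$; it falls on functions $h_e$ that are maximized at $y_m$. The result is $\sum_e\sigma(m|e)h_e$, and $y_m$ maximizes it.
\end{proof}

\subsection{Proof of Theorem \ref{one}: sufficiency}\label{suf}

\noindent\emph{Aligned environments.} Let the sender disclose truthfully and the receiver take an optimal essential action. This is an equilibrium, and it gives him his full information payoff. From now on assume that $|A^*|\ge2$.

\medskip\noindent\emph{Opposed environments.} We claim that, for any lottery $x$ and beliefs $q_1,\dots,q_J$ with sum $\beta$,
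\begin{equation}\label{star}
\sum_jw_{q_j}(x)\le v^*(\beta).
\end{equation}
Choose $a\in A^*$ with $\beta\in C_a$, and put $\psi(q)=\hat u_q(x)-v_q(a)$. Let $D$ be the set of points of $C_a$, including $0$, at which another essential action is optimal. A path in $Q$ can leave $C_a$ only through $D$, and $\psi\le0$ on $D$ by (\ref{opp}).

The first part of (\ref{opp}) gives $w_q(x)\le\hat u_q(x)$. So $w_q(x)-v_q(a)$ is at most $\psi(q)$, and it is also at most $0$ if $q\in C_a$. Let $p$ be the sum of the $q_j$ outside $C_a$ and $p'$ the sum of the others. Then
\[
\sum_jw_{q_j}(x)-v^*(\beta)\le\psi(p+sp')\quad\text{for every }s\in[0,1].
\]
If the segment from $p$ to $\beta$ meets $D$, we are done. Otherwise $p\in C_a\setminus D$. For each $q_j\notin C_a$, the ray $p+tq_j$ eventually leaves $C_a$, so it meets $D$ at some $t_j>0$. Hence $\psi(q_j)\le-\psi(p)/t_j$. Summing gives $\psi(p)\le-\psi(p)\sum_j1/t_j$, so $\psi(p)\le0$. This proves (\ref{star}).

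The game without cheap talk is finite, so it has a sequential equilibrium \citep{kw}. Let $\sigma$ be the sender's strategy in it. By (\ref{icb}) and (\ref{star}), every mechanism satisfies
\[
\sum_ev_{q_e}(x_e)\le\sum_m\sum_e\sigma(m|e)w_{q_e}(x_m)\le\sum_mv^*\Bigl(\sum_e\sigma(m|e)q_e\Bigr).
\]
The right side is the receiver's equilibrium payoff.

\medskip\noindent\emph{Ordered environments.} Put $f_k(q)=v_q(a_{k+1})-v_q(a_k)$ and $d_k(q)=u_q(a_{k+1})-u_q(a_k)$.

\medskip\noindent\emph{Step 1: a concave scale.} By single-peakedness and (F3), $f_{k+1}(q)\ge0$ implies $f_k(q)\ge0$ on $Q$. By Farkas' lemma, $f_k\ge\gamma_kf_{k+1}$ on $Q$ for some $\gamma_k\ge0$, and $\gamma_k>0$ because $f_k$ is negative somewhere.\footnote{This step is closely related to the aggregation results of \citet{qs}.} Choose $t_1<\dots<t_K$ with $t_{k+1}-t_k=\gamma_k(t_{k+2}-t_{k+1})$.

Identify $y\in[t_k,t_{k+1}]$ with the lottery over $\{a_k,a_{k+1}\}$ under which the mean of $t$ is $y$. On $Y=[t_1,t_K]$, the function $h_q(y)=v_q(y)$ is concave with maximum $v^*(q)$. Call $q$ rising, falling or neutral according as $u_q(a_K)-u_q(a_1)$ is positive, negative or zero.

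Inequality (\ref{rc}) is an equality at $z=a$ and $z=b$. So if $f_k(q)<0<d_k(q)$, and either $\theta=q$ or $f_k(\theta)>0$, then
\begin{equation}\label{mult}
d_k(q)[v_\theta(x)-v_\theta(y)]\le f_k(\theta)[u_q(x)-u_q(y)]\quad\text{for all }x\in\Delta(A),\ y\in[t_k,t_{k+1}].
\end{equation}
This statement and those below have mirror images, obtained by reversing the labels.

\medskip\noindent\emph{Step 2: if $q$ is rising and $f_k(q)<0$, then $d_k(q)>0$.} Otherwise $d_k(q)=0$. Since $d_k$ is a nonzero linear function, there are beliefs $q_j\to q$ with $d_k(q_j)\ne0$. For large $j$ they are rising, so $f_k(q_j)<0<d_k(q_j)$. Pass to the limit in (\ref{mult}), once with $\theta=q_j$ and once with a fixed $\theta$ such that $f_k(\theta)>0$. Together the two limits give $u_q(x)=u_q(a_k)$ for all $x$. This is impossible for a rising $q$.

\medskip\noindent\emph{Step 3: for every lottery $x$, some $y\in Y$ satisfies $h_q(y)\ge v_q(x)$ and $\hat h_q(y)\ge w_q(x)$ for all types $q$.} The sets
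\[
I_q=\{y:h_q(y)\ge v_q(x)\},\qquad J_q=\{y:\hat h_q(y)\ge w_q(x)\}
\]
are closed intervals that contain the maximizers of $h_q$. It suffices to show that any two of them meet. If two do not, choose $y$ strictly between them with $t_k<y<t_{k+1}$ for some $k$.

If $I_\theta$ lies to the right of $y$, then $f_k(\theta)>0$ and $v_\theta(y)<v_\theta(x)$. If $J_q$ lies to the left of $y$, then $q$ is rising, $f_k(q)<0$ and $v_q(y)=\hat h_q(y)<w_q(x)$. In that case $d_k(q)>0$ by Step 2. Moreover $u_q(x)<u_q(y)$, since otherwise (\ref{mult}) with $\theta=q$ would give $v_q(z)\le v_q(y)$ for every lottery $z$ with $u_q(z)\ge u_q(x)$. Up to mirror images, there are three cases.

First, $I_{\theta'}$ is on the left and $I_\theta$ on the right. Then $f_k$ vanishes at a positive combination of $\theta$ and $\theta'$. By (F3), $y$ is optimal there. But $x$ is strictly better than $y$ at both $\theta$ and $\theta'$.

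Second, $J_q$ is on the left and $I_\theta$ on the right. Then the left side of (\ref{mult}) is positive and its right side is negative.

Third, $J_q$ is on the left and $J_{q'}$ on the right. Then $f_k(q)<0<d_k(q)$ and $d_k(q')<0<f_k(q')$, and both types strictly prefer $y$ to $x$. Let $p$ be the point between $q$ and $q'$ with $d_k(p)=0$, so that $u_p(x)<u_p(y)$. By symmetry assume that $f_k(p)\le0$. Every $p'$ strictly between $q$ and $p$ has $f_k(p')<0<d_k(p')$. Apply (\ref{mult}) to $p'$ with $\theta=q'$ and let $p'\to p$. This gives $u_p(x)\ge u_p(y)$, a contradiction.

\medskip\noindent\emph{Step 4: the equilibrium.} Apply Lemma \ref{aux} with $h_e=h_{q_e}$. Given a mechanism $(x_e)$, replace each $x_e$ by the point of $Y$ from Step 3. By (\ref{icb}), this shows that $R$ is at least the mechanism's payoff. The strategies in the lemma are optimal for the sender by (a) and monotonicity. They are optimal for the receiver by (b), since $Y$ contains an optimal action at every belief. By (c), they attain the commitment value. \qed

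\subsection{Proof of Proposition \ref{conv}}

(a) Necessity is (\ref{sh}). Conversely, concavity in every state gives concavity at every belief, so the environment is ordered.

(b) Suppose that single-peakedness holds. Take the scale $t_k$ from Step 1 of Section \ref{suf}. If the sender's payoff from $a_k$ were $t_k$, the environment would be ordered, and Step 4 would give an equilibrium at least as good as every mechanism. That equilibrium uses only lotteries in $Y$, which $u$ and $t$ rank in the same way. The deterministic mechanisms are also the same for $u$ and $t$. This proves sufficiency.

If single-peakedness fails, then by (F3) there are adjacent $a_i,a_j$ and an index $l$ with $i<l<j$. Take $q\in\inte C_{a_l}$. Take $\theta\in\inte C_{a_j}$ so close to a regular point of $a_i,a_j$ that $a_i$ is the unique second best action at $\theta$ and
\[
v_\theta(a_j)-v_\theta(a_i)<v^*(q)-w_q(a_j).
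\]
In the game $\theta\prec q$, the deterministic mechanism $(a_i,a_l)$ yields $v_\theta(a_i)+v^*(q)$.

Consider any equilibrium. If $a_j$ is uniquely optimal after some message of the lower type, the higher type gets at least $u(a_j)$. The receiver then gets at most $v_\theta(a_j)+w_q(a_j)$, which is less than under the mechanism. Otherwise each message of the lower type has an optimal action $z\ne a_j$. Such a message is used by the two types with probabilities $\sigma,\sigma'>0$, and it contributes
\[
\sigma v_\theta(z)+\sigma'v_q(z)<\sigma v_\theta(a_i)+\sigma'v^*(q).
\]
Summing over messages, the equilibrium is again strictly worse. \qed

\subsection{Proof of Theorem \ref{many}}\label{pmany}

\noindent\emph{(i) implies (ii).} Fix a sender $i$. For each $j\ne i$, fix a finite list of beliefs with total mass one. A \emph{context} is a profile of beliefs drawn from these lists; if $n=1$ there is a single empty context. Suppose that each $j\ne i$ has these types and can disclose only her own type. Sender $i$ then faces a one-sender environment. Its actions are \emph{plans}, which assign an action to each context, and payoffs are averaged over contexts. Cheap talk by the others only randomizes the plan, so commitment is worthless in every game of this environment.

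We claim that this environment has the following property.
\begin{quote}
($*$) If $q$ has full support and the lotteries over plans $(x_\omega)_{\omega\in\Omega_i}$ all give sender $i$ the same payoff, then $\sum_\omega q(\omega)v(x_\omega,\omega)\le v^*(q)$.
\end{quote}

First suppose that the optimal plan is unique at almost every belief and that the sender's payoff $u$ is not constant on essential plans. The Remark in Section \ref{nec} gives (\ref{sh}). So a lottery with sender payoff in $[u(a_k),u(a_{k+1})]$ is weakly worse, in every state, than the lottery over $\{a_k,a_{k+1}\}$ with the same sender payoff. A lottery with sender payoff below $u(a_1)$ is weakly worse than $a_1$ in every state. This follows from (\ref{sh}) if $v(a_2,\omega)\ge v(a_1,\omega)$, and otherwise $a_1$ is optimal in state $\omega$. Payoffs above $u(a_K)$ are symmetric. Thus a single lottery is at least as good as every $x_\omega$ in every state, which gives ($*$).\footnote{A uniformity property of this kind is used as a sufficient condition in \citet{hkp15}.}

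For general lists, scale each list by a small $\eta>0$ and add the belief $q_j$ from (Stakes) for sender $i$, with mass $1-\eta$. Then perturb all these beliefs, keeping their masses, so that in no context do two actions give the receiver the same payoff for all $\omega_i$. This is possible because each such coincidence lies in the zero set of a nonzero polynomial. The optimal plan is now unique at almost every belief. For small $\eta$ and small perturbations, (Stakes) ensures that $u$ is not constant on essential plans. So ($*$) holds.

The constraint in ($*$) involves only the masses, so ($*$) survives as the perturbation vanishes. A family violating ($*$) for the original lists would violate it for the enlarged lists, once extended by an action that is optimal given $q$ in each new context. This proves the claim.

Suppose that $x$ is optimal at a full-support belief and $x'$ gives sender $i$ the same payoff. Applying ($*$) with $x'$ in one state and $x$ in the others shows that $v(x,\cdot)\ge v(x',\cdot)$. If $x'$ is also optimal at a full-support belief, then
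\begin{equation}\label{same}
v(x,\cdot)=v(x',\cdot).
\end{equation}

Now take a game in which each $\precsim$ is an equivalence relation. Perturbing beliefs while keeping type probabilities leaves the set of mechanisms unchanged. So by continuity we may assume that all types have full support. Take an equilibrium attaining the commitment value. It has two properties: the receiver responds optimally to the messages used, and each sender is indifferent among the messages used by any one of her classes.

Regard the other senders' messages as contexts for sender $i$. By (\ref{same}), the responses to the messages of one of her classes give the receiver the same payoff in each state $\omega_i$. So all of them are optimal at the pooled belief of that class. Merge these messages and respond with the probability-weighted average of the responses. This changes neither the receiver's payoff nor the other senders' payoffs from their messages, and it preserves both properties. After doing so for every class of every sender, we have an optimal mechanism that depends only on classes.

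\medskip\noindent\emph{(ii) implies (iii).} Normalize beliefs to mass one, and select an optimal action $a(\beta)$ for each profile $\beta$ of full-support beliefs. Fix finite sets $D_i$ of such beliefs. Let sender $i$'s class $\beta_i$ be uniform on $D_i$, and let her also observe $\omega_i$, drawn from $\beta_i$.

The receiver's problem is a linear program. Its incentive constraints say that the interim payoff of type $(\beta_i,\omega_i)$ equals a free variable that depends only on $i$ and $\beta_i$. By (ii), the rule $a(\beta)$ is a solution. Write the multipliers as $\Pr(\beta_i,\omega_i)\lambda_i^{\beta_i}(\omega_i)$. The free variables give $\beta_i\cdot\lambda_i^{\beta_i}=0$. Complementary slackness says that, for each $\beta\in\prod_iD_i$, the action $a(\beta)$ maximizes (\ref{virt}) with weights $\lambda_i^{\beta_i}$ in every state.

These weights are bounded independently of the sets $D_i$. Indeed, choose $z$ with $u_i(z)\ne u_i(a(\beta))$. Averaging the optimality inequality over $\omega_{-i}$ removes the other weights and gives
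\[
\lambda_i^{\beta_i}(\omega_i)\,[u_i(z)-u_i(a(\beta))]\le2\max|v|\quad\text{for all }\omega_i .
\]
So all coordinates are bounded on the same side. Since their mean under $\beta_i$ is zero, they are bounded on both sides by a constant that depends only on $\beta_i$ and the payoffs.

By Tychonoff's theorem, there are vectors $\lambda_i^{\beta_i}$ that satisfy these conditions for all full-support profiles at once. Let $\Lambda_i$ be the set of these vectors.

\medskip\noindent\emph{(iii) implies (i) and the remaining claims.}

\medskip\noindent\emph{Step 1: each $\Lambda_i$ can be taken to be a closed chain in the coordinatewise order.} Fix $i$. Let $\Lambda\supset\Lambda_i$ be the set of all vectors for which uniformity holds against every choice from the other sets $\Lambda_j$. It is closed, since $A$ is finite.

Fix the other weights, and let $a,a'$ be common maximizers for $\lambda,\lambda'\in\Lambda$. Adding the two optimality inequalities gives
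\begin{equation}\label{mono}
[\lambda(\omega_i)-\lambda'(\omega_i)]\,[u_i(a)-u_i(a')]\ge0\quad\text{for all }\omega_i .
\end{equation}
If $\lambda$ and $\lambda'$ are incomparable, then $u_i(a)=u_i(a')$ and both optimality inequalities are equalities. So $a$ is a common maximizer for both vectors, and hence for every vector in the box $[\lambda\wedge\lambda',\lambda\vee\lambda']$. Thus $\Lambda$ contains the box spanned by any two incomparable elements. In particular, it is a lattice.

Let $L$ be a maximal chain in $\Lambda$. It is closed, because the closure of a chain is a chain. We show that it satisfies balance. Let $q$ have full support and choose $\nu\in\Lambda$ with $q\cdot\nu=0$. Suppose that no element of $L$ is orthogonal to $q$. Since $L$ is closed and $q$ is strictly positive, $L$ has a largest element $\lambda$ with $q\cdot\lambda<0$, if it has any such element. Likewise it has a smallest element $\lambda'$ with $q\cdot\lambda'>0$, if it has any.

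If only $\lambda$ exists, then $\lambda\vee\nu$ extends the chain. If only $\lambda'$ exists, then $\lambda'\wedge\nu$ does. If both exist, maximality forces $(\lambda\vee\nu)\wedge\lambda'$ to equal $\lambda$ or $\lambda'$. In the first case $\nu\wedge\lambda'\le\lambda$. Then $\nu\le\lambda'$ would imply $\nu\le\lambda$, and both this and $\nu\ge\lambda'$ contradict $q\cdot\nu=0$. So $\nu$ and $\lambda'$ are incomparable, and their box contains $[\lambda,\lambda']$. In the second case $\nu\vee\lambda\ge\lambda'$, and the same reasoning applies to $\nu$ and $\lambda$. Either way the midpoint of $\lambda$ and $\lambda'$ extends the chain, a contradiction.

Replace $\Lambda_i$ by $L$, and repeat for each sender in turn.

\medskip\noindent\emph{Step 2: one auxiliary game for each sender.} Parametrize $\Lambda_i$ by the sum $t$ of its coordinates. Fill the gaps with line segments and add diagonal rays at any finite ends. This gives a continuous, weakly increasing curve $\gamma_i:\R\to\R^{\Omega_i}$ whose coordinates sum to $t$. For a full-support $q$, the function $q\cdot\gamma_i(t)$ is strictly increasing in $t$. By balance, it vanishes at a point where $\gamma_i(t)\in\Lambda_i$.

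Label a type $e\in E_i$ rising, falling or neutral according to the sign of $q_e\cdot\xi_i$. With state-independent payoffs, all types are rising. Call $U:E_i\to\R$ \emph{admissible} if, for all $m\precsim e$, we have $U(e)\ge U(m)$ when $e$ is rising and $U(e)\le U(m)$ when $e$ is falling. The admissible functions form a convex cone. Incentive compatibility says that the interim expectation $U_i$ of $u_i(a)$ is admissible.

Assume for now that all types have full support. Apply Lemma \ref{aux} to the strictly concave functions
\[
h_e(t)=-\int_0^tq_e\cdot\gamma_i(s)\,ds,
\]
on an interval $Y$ that contains all their peaks in its interior. Let $\beta_m=\sum_e\pi(e|m)q_e$. By (b), each $y_m$ is interior and
\begin{equation}\label{foc}
\beta_m\cdot\gamma_i(y_m)=0,\qquad\text{so that }\gamma_i(y_m)\in\Lambda_i .
\end{equation}
By (a) and transitivity, $\bar y$ is admissible. Every admissible $y'\in Y^{E_i}$ has $\hat h_e(y'_m)\ge h_e(y'_e)$ for $m\precsim e$, so $\sum_eh_e(y'_e)\le R$. By (c), $\bar y$ therefore maximizes $\sum_eh_e$ among admissible assignments. Differentiating along $\bar y+\varepsilon U$ gives
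\begin{equation}\label{dual}
\sum_{e\in E_i}\bigl(q_e\cdot\gamma_i(\bar y_e)\bigr)U(e)\ge0\quad\text{for every admissible }U .
\end{equation}
Equality holds if $U(e)$ depends only on $\bar y_e$. Indeed, the beliefs of the types with $\bar y_e=t$ sum to a positive combination of the $\beta_m$ with $y_m=t$, and (\ref{foc}) applies.

\medskip\noindent\emph{Step 3: the equilibrium.} Let each sender use her strategy from Step 2. After disclosures $(m_1,\dots,m_n)$, let the receiver take a common maximizer of (\ref{virt}) for the weights $\gamma_i(y_{m_i})$, chosen as a function of the weights alone. By (\ref{foc}) the weights have mean zero under his beliefs, so this action is optimal. By (\ref{mono}), the resulting value of $u_i$ is weakly increasing in $y_{m_i}$. So each sender's strategy is optimal whatever the others disclose. The outcome $x^*$ is deterministic and depends on the types only through the values $\bar y_{e_i}$.

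For any mechanism $x$, independence gives
\[
\mathbb E\Bigl[v(x,\omega)+\sum_i\gamma_i(\bar y_{e_i})(\omega_i)\,u_i(x)\Bigr]
=\mathbb E[v(x,\omega)]+\sum_i\sum_{e\in E_i}\bigl(q_e\cdot\gamma_i(\bar y_e)\bigr)U_i(e).
\]
By uniformity, $x^*$ maximizes the left side. By (\ref{dual}), the last sum is nonnegative for every mechanism and zero for $x^*$. So $x^*$ attains the commitment value.

Finally, approximate arbitrary types by full-support types with the same masses, keeping the labels fixed. The set of mechanisms is unchanged, so the commitment values converge. Choose the approximating sequence separately for each sender, so that her strategy and the beliefs $\beta_m$ converge. Then pass to a subsequence along which the receiver's pure strategy is constant. The limit has all the stated properties. \qed

\subsection{Proof of Proposition \ref{sep}}

Suppose that commitment is always worthless, and let all actions be optimal at the full-support profile $q$. By Theorem \ref{many}, there are weights with $q_i\cdot\lambda_i=0$ for which (\ref{virt}) has a common maximizer $a^*$. Under (\ref{virt}), every action has the same expectation as $a^*$ and is weakly worse in every state. So all actions have the same value $c(\omega)$ in every state. Take $v_i=-\lambda_i$. Conversely, for $v$ of the stated form, $\Lambda_i=\{t-v_i(\cdot):t\in\R\}$ offsets the state.

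If $|A|=2$, then (Stakes) and continuity give full-support profiles at which each action is uniquely optimal. The two actions tie at some profile between them. \qed

\end{document}
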